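\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}

\begin{document}

\title{Entropy Meters in Finite Time and the Optimal\\ Approach to Reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Yngvason defined the entropy of an unscalable body by means of an entropy meter, assuming that states are adiabatically comparable. We derive their construction from the Schr\"odinger equation with local interactions and determine how nearly reversible it can be. The bodies are quantum lattice systems of any shape, in possibly inhomogeneous and non-equilibrium states that satisfy a mixing condition. The condition holds for every finite-range interaction at high temperature. In $d$ dimensions a process of duration $t$ takes any such state to any other while producing a bounded amount of entropy per volume $t^d$. The meter therefore reads the von Neumann entropy, surface terms included. Conversely, entropy production of this order is unavoidable whenever the initial and final specific heats differ.
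\end{abstract}

\section{Introduction}

In the work of Lieb and Yngvason \cite{LY99,LY13,LY14} entropy is the function that encodes the relation $\prec$ of adiabatic accessibility. For a body that cannot be scaled they let an `entropy meter' act on it, and obtain a lower and an upper reading, $S_-$ and $S_+$. The two agree if the states are comparable, and this is assumed in \cite{LY14}. Three questions remain. Does comparability hold when $\prec$ is defined by a dynamical law, as asked at the end of \cite{LY13}? Is the reading then the entropy of statistical mechanics, including its non-extensive part? And how sharp is the second law on mesoscopic scales, where \cite{LY14} expects it to blur?

We answer these questions for quantum spin systems on a $d$-dimensional lattice $\Lambda$, in states that mix well. Neither translation invariance nor commutativity of the interaction is needed, and no thermodynamic limit is taken. Let $\Sigma_t$ be the least entropy production with which local unitary dynamics of duration $t$ takes body and meter from one given state to another. If the meter is set to take up the change of the body's entropy, we find
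\begin{equation}\label{law}
c\,\gamma^4\,\frac{|\Lambda|}{t^d}\ \le\ \Sigma_t\ \le\ C\,\frac{|\Lambda|}{t^d}
\end{equation}
for all large $t$ up to the diameter of $\Lambda$. Here $\gamma$ is the difference between the initial and final heat capacities per site. Thus the price of finite time is of the order of \emph{one bit per causal volume} $t^d$. It follows that $S_-$ and $S_+$ equal the von Neumann entropy, up to an additive constant, with error $O(|\Lambda|/t^d)$.

The usual arguments give much less. Cutting the body into cubes of side $t$ destroys correlations and costs $t^{d-1}$ per cube, which swamps the surface entropy one wants to measure. Compressing a cube to its typical subspace costs $t^{d/2}$. Even recording how much entropy a cube has released costs $\log t$. The upper bound in \eqref{law} avoids all three losses. The lower bound has a simple origin. The heat capacity is the variance of $-\log\rho$, and a reversible process must preserve the fluctuations of this quantity in every region much larger than its light cone.

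Adiabatic processes were modelled by noisy operations in \cite{WKFR}, and asymptotic reversibility of ergodic lattice states under thermal operations with a small source of coherence was proved in \cite{FSKNB}. These works put no restriction on locality or time. For restricted dynamics the second law and work extraction have been studied in \cite{CYHS,HU}, at the level of densities. The loss caused by cutting is the modularity dissipation of \cite{BMC}. Slow driving in contact with a bath dissipates an amount of order $1/t$ \cite{SB}, and \cite{RAP} shows that the coefficient can be made subextensive by collective protocols. Mismatch of variances is a known obstruction to reversibility for independent copies \cite{CTK}. It also obstructs finitary codes of short range between Bernoulli shifts \cite{HP}, which is the closest precursor of our lower bound. The closest precursors of the upper bound are the implementations of quantum channels with an information battery in \cite{FDOR,FBB,F26}. We take from them the idea that a battery can make a channel subunital. We know of no earlier proof of either inequality in \eqref{law}.

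{\it Comment:} Time enters only through the speed of signals. Interactions between neighbouring sites are bounded, but the apparatus at a site may be as large and as elaborate as we please, provided it is restored exactly. This generosity strengthens the lower bound. The upper bound makes use of it, and is not a claim about computational efficiency.

Section 2 contains the definitions and Section 3 some fluctuation estimates. The two bounds are proved in Sections 4 and 5, and the mixing condition is verified in Section 6.

\section{Bodies, Meters and Adiabatic Processes}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L$ a power of two, and let $B(x,r)$ be the ball in the maximum distance. Each site carries a Hilbert space of dimension at most $q$. Dimension one is allowed, so the body can have any shape. For density matrices we write $\rho(a)=\Tr\rho a$, $S(\rho)=-\rho(\log\rho)$ and $D(\omega\|\rho)=\omega(\log\omega-\log\rho)$.

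An \emph{interaction} is a family of self-adjoint operators $k_x$, supported in $B(x,r_0)$, with $\|k_x\|\le J$. Its state and the heat capacity of that state are
\begin{equation}
X=e^{-K}/\Tr e^{-K},\qquad \cC(X)=\Var_X(K),\qquad K=\sum_x k_x .
\end{equation}
In equilibrium $K$ is the energy divided by the temperature. The same form describes temperature gradients, currents, disorder and surface fields.

\medskip
{\it Definition of a} {\bf mixing state.} Consider the following property of a state $\rho$. For all $x$ and $R\ge1$ there is a unital completely positive map $T$ of the observables, with dual $T_*$, such that
\begin{itemize}
\item {\it (M0) Detailed balance: $T_*(\rho^{1/2}a\rho^{1/2})=\rho^{1/2}T(a)\rho^{1/2}$ for all $a$.}
\item {\it (M1) Relaxation: $\|T(a)-\rho(a)\|\le Ce^{-cR}\|a\|$ for $a$ supported in $B(x,R)$.}
\item {\it (M2) Locality: $\|T(a)-a\|\le Ce^{-cr}\|a\|$ for $a$ supported outside $B(x,r)$, $r\ge2R$.}
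\item {\it (M3) Repair: $\|T_*(\Theta\rho)-\Tr(\Theta\rho)\,\rho\|_1\le Ce^{-cR}$ for every completely positive, trace non-increasing $\Theta$ acting in $B(x,R)$.}
\end{itemize}
We call $X$ \emph{mixing} if this holds, with the same constants, for the states of all the interactions $(\lambda_xk_x)$ with $0\le\lambda_x\le1+c$.

This is a quantum counterpart of the strong mixing condition of \cite{DS}, with $T$ in the role of resampling a ball. Property (M3) is a form of the local recovery studied in \cite{CR}. Proposition \ref{weak} shows that all states at high temperature are mixing. Throughout, $C$ and $c$ are positive constants that may change from line to line. They depend only on $d,q,r_0,J$ and the mixing constants, and never on $L$.

\medskip
{\it Definition of the} {\bf meter.} The meter has $m$ two-level systems at every site. Divide $\Lambda$ into $N$ cubic \emph{cells} $Q$ of side $b$, a power of two, and put $n=b^d$ and $M=mn$. In a meter state $Z$ the two-level systems are independent, and those in $Q$ are excited with probability $p_Q\in[0.1,0.4]$. The entropy of the cell is $s_Q=Mh(p_Q)$, with $h$ the binary entropy in natural units. Let $Z_0$ be the state with all $p_Q=1/4$. We write $(X,Z)$ for $X\otimes Z$.

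\medskip
{\it Definition of a} {\bf process of duration $t$.} Attach to each site a finite-dimensional apparatus in a pure state. Let the whole evolve for a time at most $t$ under a time-dependent Hamiltonian with arbitrary on-site terms and with nearest-neighbour terms of norm at most one. We require that the apparatus return to its initial state for every input. The result is a unitary $U$ on the system. For states $X,Y$ of a system, which may include the meter, put
\begin{equation}
\Sigma_t(X,Y)=\inf_U D(UXU^*\|Y),\qquad N_t=\max\{1,|\Lambda|/t^d\}.
\end{equation}

With $H_Y=-\log Y$ we have
\begin{equation}\label{prod}
D(UXU^*\|Y)=S(Y)-S(X)+\big[(UXU^*)(H_Y)-Y(H_Y)\big].
\end{equation}
If $Y$ is an equilibrium state, the bracket is the excess of the final energy over that of $Y$, divided by the temperature. Thermodynamics identifies a state by its energy and work coordinates. When the bracket vanishes it therefore regards $Y$ as reached, and \eqref{prod} is the entropy produced. A deficit of energy can be made up by rubbing. Accordingly, we write $X\prec_tY$ if the bracket is non-positive for some process of duration $t$, that is, if
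\begin{equation}\label{prec}
D(UXU^*\|Y)\le S(Y)-S(X).
\end{equation}
This implies $S(X)\le S(Y)$. For a reference state $X_1$ of the body, the readings of \cite{LY14} become
\begin{align}
S_-(X)&=\sup\{S(Z'):(X_1,Z')\prec_t(X,Z_0)\},\\
S_+(X)&=\inf\{S(Z''):(X,Z_0)\prec_t(X_1,Z'')\}.
\end{align}
Theorems \ref{upper} and \ref{lower} bound the relative entropy itself and do not depend on the convention \eqref{prec}.

\section{Fluctuations in Mixing States}

At a given scale $R$ we call a quantity \emph{negligible} if it is at most $Ce^{-cR}$. Powers of $R$ are absorbed in this notation. We use the Lieb--Robinson bound \cite{LR,NSY} in the following form: an operator $a$ supported in $A$, evolved for a time $s$, is within $C|A|e^{C|s|-cr}\|a\|$ of an operator supported within distance $r$ of $A$. This holds for the evolution generated by $K$ and also for our processes, since the constants do not depend on on-site terms or local dimensions.

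For a family of operators $V=(V_\alpha)$ let
\[
\|V\|_\col=\Big\|\sum V_\alpha^*V_\alpha\Big\|^{1/2},\qquad \|V\|_\row=\Big\|\sum V_\alpha V_\alpha^*\Big\|^{1/2}.
\]
The normalized partial trace $\mathbb E_A$ over the complement of $A$ is an average of conjugations by unitaries supported outside $A$. Hence it contracts both norms, and if $V$ commutes with these unitaries up to $\eta$, then $V$ is within $\eta$ of $\mathbb E_AV$.

Write $T(a)=\sum\tau_\alpha^*a\tau_\alpha$. By (M0), also $T(a)=\sum\tilde\tau_\alpha a\tilde\tau_\alpha^*$ with $\tilde\tau_\alpha=\rho^{-1/2}\tau_\alpha\rho^{1/2}$. For a unitary $u$, both $\|[\tau,u]\|_\col^2$ and $\|[\tilde\tau,u]\|_\row^2$ are at most $2\|T(u)-u\|$. Every contraction is an average of unitaries, so (M2) gives
\begin{equation}\label{kraus}
\|[\tau,a]\|_\col+\|[\tilde\tau,a]\|_\row\le Ce^{-cr}\|a\|\qquad(a\text{ outside }B(x,r),\ r\ge2R).
\end{equation}

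\noindent{\bf Remarks.}

1. For $a$ supported in $B(x,R)$ and $a'$ outside $B(x,2R)$, \eqref{kraus} and (M1) give $T(aa')\approx T(a)a'\approx\rho(a)a'$. Since $T_*\rho=\rho$,
\begin{equation}\label{cluster}
|\rho(aa')-\rho(a)\rho(a')|\le Ce^{-cR}\|a\|\|a'\|.
\end{equation}
In particular $\cC(\rho)\le C|\Lambda|$.

2. The second derivative of $\log\Tr\exp(-\sum\lambda_xk_x)$ in $\lambda_x,\lambda_y$ is the Duhamel covariance of $k_x$ and $k_y$. It is the average over $s$ of the real part of the covariance of $\rho^{is}k_x\rho^{-is}$ and $k_y$, with respect to the density whose Fourier transform is $\tanh(\nu/2)/(\nu/2)$, cf.\ \cite{Ha}. This density has exponential tails. By \eqref{cluster} and the Lieb--Robinson bound, the derivative is $O(e^{-c|x-y|})$.

3. If $X$ is mixing, so is $(X,Z)$, with $q$ and $J$ now depending on $m$. Tensor $T$ with the map that resets the meter in $B(x,R)$. Then (M0), (M1) and (M3) are immediate, and (M2) holds because $\tau$ is close to $\mathbb E_{B(x,r)}\tau$.

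\medskip
Call $S_1,\dots,S_N\subset\Lambda$ an \emph{$R$-family} if the diameters are $O(R)$ and every ball of radius $R$ meets $O(1)$ of the sets. Such a family splits into $O(1)$ \emph{separated} subfamilies, in which mutual distances exceed any prescribed multiple of $R$.

\begin{prop}\label{fluct}
Let $\rho$ be mixing, let $S_1,\dots,S_N$ be an $R$-family, and put $F_i=R^{-d/2}\sum_{x\in S_i}(k_x-\rho(k_x))$. For every state $\omega$, with $D=D(\omega\|\rho)$:
\begin{itemize}
\item[(1)] $\sum_i\omega(F_i)^2\le CD$.
\item[(2)] $\sum_i\omega(F_i^2\,1_{|F_i|>\xi})\le C(D+N/\xi^2)$ for $\xi\ge1$. Hence $\sum_i\omega(F_i^2)\le C(D+N)$.
\item[(3)] $\sum_i\|\omega-\rho\|_{(i)}^2\le C(D+Ne^{-cR})$, where $\|\cdot\|_{(i)}$ is the trace norm after restriction to the support of $F_i$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that the family is separated.

PART (1). The Gibbs variational principle gives
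\[
D\ge\sum\mu_i\omega(F_i)-\log\Tr\exp\Big(\log\rho+\sum\mu_iF_i\Big).
\]
Take $\mu_i=c'\omega(F_i)$ with $c'$ small. Since $\|F_i\|\le CR^{d/2}$, the perturbed couplings lie in $[0,1+c]$. By Remark 2 the logarithm is at most $C\sum\mu_i^2$, and (1) follows.

PART (2). Choose smooth real functions $\chi_y$, $y\in\mathbb Z$, with $\sum\chi_y^2=1$, with $\chi_0$ supported in $[-1,1]$ and $\chi_1$ in $[1/2,2]$, and with $\chi_{\pm y}(u)=\chi_1(\pm2^{1-y}u)$ for $y\ge1$. Measure $\omega$ with the operators $\Pi_y=\prod_i\chi_{y_i}(F_i/\xi)$, $y=(y_i)$. Let $\omega_y$ be the state after the outcome $y$, and let $\langle\cdot\rangle$ be the average over outcomes. Put $f(y_i)=4^{|y_i|}\xi^2$ for $y_i\ne0$ and $f(0)=0$. The sum to be estimated is at most $\sum\langle f(y_i)\rangle$. Also $f(y_i)\le16\,\omega_y(F_i)^2$, so (1) gives
\begin{equation}\label{meas}
c\sum_i\langle f(y_i)\rangle\le\langle D(\omega_y\|\rho)\rangle
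=D+\omega\Big(\sum_y\Pi_yK\Pi_y-K\Big)+S(\omega)-\langle S(\omega_y)\rangle .
\end{equation}
A term $k_x$ that meets the support of $F_i$ is changed by $-\frac12\sum_y[\chi_y(F_i/\xi),[\chi_y(F_i/\xi),k_x]]$. Writing $\chi_y$ as a Fourier integral bounds this by $C\xi^{-2}\|[F_i,[F_i,k_x]]\|\le C\xi^{-2}R^{-d}$. So the energy term in \eqref{meas} is at most $CN/\xi^2$.

Next, $\omega=\sum_y\omega^{1/2}\Pi_y^2\omega^{1/2}$, and the normalized summands have the same spectra as the $\omega_y$. Hence $S(\omega)-\langle S(\omega_y)\rangle$ is at most the Shannon entropy of $y$. This in turn is at most
\[
\frac c2\sum_i\langle f(y_i)\rangle+N\log\sum_{j\in\mathbb Z}e^{-cf(j)/2}\le\frac c2\sum_i\langle f(y_i)\rangle+CN/\xi^2 .
\]
Inserting both bounds in \eqref{meas} proves (2).

PART (3). Let the support of $F_i$ lie in $B(x_i,C_1R)$ and let $T_i$ belong to $B(x_i,2C_1R)$. Put $\omega_0=\omega$ and $\omega_i=T_{i*}\omega_{i-1}$. By (M0), $T_{i*}$ fixes $\rho$ and is its own Petz map. The recovery theorem \cite[Theorem 2.1 and Remark 2.2]{JRSWW}, with the standard bound of trace distance by fidelity, then says that
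\[
D(\omega_{i-1}\|\rho)-D(\omega_i\|\rho)\ge\tfrac14\|\omega_{i-1}-\omega_i'\|_1^2,\qquad
\omega_i'=\int\frac{\pi\,\rho^{-\mathrm is/2}\,T_{i*}(\rho^{\mathrm is/2}\omega_i\rho^{-\mathrm is/2})\,\rho^{\mathrm is/2}}{2(\cosh\pi s+1)}\,ds .
\]
By (M1) and the Lieb--Robinson bound, $\|\omega_i'-\rho\|_{(i)}$ is negligible. By (M2), summed over $j<i$, so is $\|\omega_{i-1}-\omega\|_{(i)}$. Summing over $i$ gives (3).
\end{proof}

\section{The Entropy Meter in Finite Time}

We first give the meter a pointer. Number the configurations of one cell $j=1,\dots,2^M$ in order of increasing number of excitations, and let $\ell$ be multiplication by $\log j+\frac12\log M$. For large $M$, for a cell in a meter state $Z$ of entropy $s$, and for any real $y$,
\begin{gather}
Z(\ell)\le s+C,\qquad Z((\ell-s)^2)\le CM,\label{m1}\\
-\log Z\le\ell+C+C(\ell-s)^2/M,\label{m2}\\
\Tr\exp\big(-\ell-|\ell-y|/\sqrt M\big)\le C.\label{m3}
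\end{gather}
Indeed, if the excited fraction $u$ lies in $[0.05,0.45]$, then $j$ is within a bounded factor of $\binom M{uM}$, so $\ell=Mh(u)+O(1)$ by Stirling's formula. (The term $\frac12\log M$ is familiar from one-to-one codes \cite{Sz}.) In this range $-\log Z\le Mh(u)+CM(u-p)^2$, and $|u-p|$ is comparable to $|h(u)-h(p)|$. The other configurations have total probability at most $Ce^{-cM}$ and satisfy $|\ell-s|\ge cM$. Together with the concavity of $h$ this gives \eqref{m1} and \eqref{m2}. For \eqref{m3}, note that the sum of $1/j$ over any unit interval of values of $\log j$ is bounded.

Let $P$ be the projection on $0.3M\le\ell\le0.69M$. Put $R=b/16$, and call a cube of side $R$ a \emph{block}. The following lemma is the heart of the construction. It says that the interaction in a whole block can be switched at a cost that does not grow with the block. Constants in this section do not depend on $m$ or $b$, both of which are assumed to be large enough.

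\begin{lem}\label{gate}
Let $k$ be the interaction of a mixing state. Let $\rho_0,\rho_1$ be the states of two interactions $(\lambda_xk_x)$, with $\lambda_x\in\{0,1\}$, that differ only for $x$ in a block $I$. Put $H_i=-\log\rho_i$. There is a unitary $W$, acting on the body within distance $4R$ of $I$ and on one cell of the meter, such that
\begin{equation}\label{G}
G=W^*(H_1+\ell)W-(H_0+\ell)\quad\text{satisfies}\quad\|GP\|\le C,\quad\|G\|\le CM .
\end{equation}
\end{lem}

\begin{proof}
For an operator $V$ on the body write
\[
\cL V=VH_0-H_1V,\qquad \tilde V=e^{-\cL/2}V=\rho_1^{-1/2}V\rho_0^{1/2}.
\]

{\it STEP 1:} We first switch the block without regard to cost. The claim is that there is a finite family $V=(V_\alpha)$ with
\begin{equation}\label{V}
\sum V_\alpha^*V_\alpha=1+O(1/R),\qquad\|\tilde V\|_\row\le2,\qquad
\|[V,a]\|_\col+\|[\tilde V,a]\|_\row\le Ce^{-cr}\|a\|
\end{equation}
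for every $a$ supported at distance more than $r\ge2R$ from $I$.

Suppose first that only the term at one site $x$ is switched. The unitary $u(s)=e^{is\cL}1=e^{-isH_1}e^{isH_0}$ is within $Ce^{C|s|-cr}$ of an operator supported in $B(x,r)$. Each of its derivatives is bounded uniformly in $s$ and $L$, because $\cL^p1$ is a local operator. Put
\[
v=\int f(s)u(s)\,ds,\qquad f(s)=e^{-s^2}\,\frac{\sin(\sqrt R\,s)}{\pi s}.
\]
This is the Fourier inversion integral at $s=0$ of the Schwartz function $e^{-s^2}u(s)$, cut off at frequency $\sqrt R$. Hence $\|v-1\|\le CR^{-d-1}$. A shift of contour gives $\tilde v=\int f(s-i/2)u(s)\,ds$, and $|f(s-i/2)|\le Ce^{\sqrt R-s^2}$. So $\|\tilde v\|\le Ce^{\sqrt R}$, and both $v$ and $\tilde v$ are within $Ce^{\sqrt R-cr}$ of operators supported in $B(x,r)$.

Let $T$ belong to $\rho_1$ and $B(x,R)$, and put $V_\alpha=\tau_\alpha v$. Then $\tilde V_\alpha=\tilde\tau_\alpha\tilde v$ and $\sum V_\alpha^*V_\alpha=v^*v$. By (M1),
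\[
\sum\tilde V_\alpha\tilde V_\alpha^*=T(\tilde v\tilde v^*)\le\rho_1(\tilde v\tilde v^*)+Ce^{2\sqrt R-cR}\le1+CR^{-d-1},
\]
since $\rho_1(\tilde v\tilde v^*)=\rho_0(v^*v)$. The commutator bounds follow from \eqref{kraus}.

For the whole block, switch the $R^d$ terms in turn and form all products of members of the successive families. The intermediate states cancel in $\tilde V$. Both norms are submultiplicative, so \eqref{V} follows with the Leibniz rule.

\medskip
{\it STEP 2:} We resolve $V$ according to the entropy $\nu$ that it releases. Let $\varphi(y)=\pi^{-1/4}e^{-y^2/2}$ and $V_{\alpha,\nu}=\varphi(\cL-\nu)V_\alpha$. Sums over such families now include $\int d\nu$. Define
\[
\|A\|_\sharp=\max\big\{\|(A_{\alpha,\nu})\|_\col,\ \|(e^{-\nu/2}A_{\alpha,\nu})\|_\row\big\}.
\]
As a function of $\nu$, $V_{\alpha,\nu}$ is the Fourier transform of $\hat\varphi(s)e^{is\cL}V_\alpha$. Moreover $e^{-\nu/2}V_{\alpha,\nu}=\psi(\cL-\nu)\tilde V_\alpha$ with $\psi(y)=e^{y/2}\varphi(y)$. Plancherel's theorem, used also with $y\varphi(y)$ in place of $\varphi$, gives
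\[
\sum V_{\alpha,\nu}^*V_{\alpha,\nu}=1+O(1/R),\qquad\|V_{\alpha,\nu}\|_\sharp+\|(\cL-\nu)V_{\alpha,\nu}\|_\sharp\le C .
\]
It also shows that $\|[V_{\alpha,\nu},a]\|_\sharp$ is negligible if $\|a\|\le1$ and $a$ is supported at distance more than $3R$ from $I$. Indeed, $e^{is\cL}V=(e^{-isH_1}Ve^{isH_1})\,e^{is\cL}1$ commutes with $a$ up to $Ce^{C|s|-cR}$, by \eqref{V} and the Lieb--Robinson bound. The same holds for $\tilde V$, and $\hat\varphi,\hat\psi$ have Gaussian decay.

Let $\mathbb E$ be the map $\mathbb E_A$ for the $4R$-neighbourhood of $I$, and put $A_{\alpha,\nu}=\mathbb EV_{\alpha,\nu}$. This changes the family negligibly in $\|\cdot\|_\sharp$. Only the $O(R^d)$ terms $k_x$ that straddle the boundary of the neighbourhood contribute to $\cL\mathbb EV_{\alpha,\nu}-\mathbb E\cL V_{\alpha,\nu}$, so this difference is negligible too.

Finally, \eqref{V} gives $\|\cL V\|_\col\le Cn$, and hence $\|(\nu A_{\alpha,\nu})\|_\col\le Cn$. We may therefore set $A_{\alpha,\nu}=0$ for $|\nu|>\kappa n$, with $\kappa$ a large constant, and retain
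\begin{equation}\label{A}
0.9^2\le\sum A_{\alpha,\nu}^*A_{\alpha,\nu}\le1.1^2,\qquad\|A\|_\sharp+\|(\cL-\nu)A\|_\sharp\le C .
\end{equation}

\medskip
{\it STEP 3:} Now we move the pointer by $\nu+O(1)$, without recording $\nu$ anywhere else. For $j$ in the range of $P$ and $|\nu|\le\kappa n$, let $p(j'|j,\nu)$ be the uniform distribution on the integers in $(y,2y]$, where $y=\kappa'je^\nu$ and $\kappa'$ is a large constant. For large $m$ we have $y\ge e^{0.29M}$ and $2y\le2^M$. Since $p\le2/y\le4/j'$, and $p=0$ unless $j<j'e^{-\nu}/\kappa'$,
\begin{equation}\label{sub}
\sum_jp(j'|j,\nu)\le4e^{-\nu}/\kappa' .
\end{equation}
Consider the two families, indexed by $\alpha,\nu,j,j'$,
\begin{align*}
a&=A_{\alpha,\nu}\otimes\sqrt{p(j'|j,\nu)}\,|j'\rangle\langle j|,\\
a'&=(H_1+\ell)a-a(H_0+\ell)\\
&=\big[(\log(j'/j)-\nu)A_{\alpha,\nu}-(\cL-\nu)A_{\alpha,\nu}\big]\otimes\sqrt{p(j'|j,\nu)}\,|j'\rangle\langle j| .
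\end{align*}
Here $0\le\log(j'/j)-\nu\le\log2\kappa'$. By \eqref{A} and \eqref{sub} we can fix $\kappa'$ so that
\begin{equation}\label{a}
0.9^2P\le\sum a^*a\le1.1^2P,\qquad\|a\|_\row\le0.1,\qquad\|a'\|_\col+\|a'\|_\row\le C .
\end{equation}
Both families act on at most $n$ sites of the body. The Cauchy--Schwarz inequality, applied for each pair $j,j'$, shows that
\begin{equation}\label{v}
\mathsf v^2:=\sup_{\Tr O^*O\le1}\sum|\Tr aO|^2\le Cq^n\max p\le e^{-M/4},
\end{equation}
and likewise for $a'$.

\medskip
{\it STEP 4:} It remains to replace the family $a$ by one isometry. We use a random combination of its members, following an idea of Haagerup and Thorbj{\o}rnsen \cite{HT}. The estimate we need is \cite[Theorem 2.1]{BBH}:
\begin{itemize}
\item[] {\it Let $e_0,e_1,\dots$ be finitely many self-adjoint matrices of size $\mathsf d\ge2$, and let $g_i$ be independent standard Gaussians. With probability at least $0.9$, the spectrum of $e_0+\sum g_ie_i$ lies within $C(\mathsf v\|e\|_\col)^{1/2}(\log\mathsf d)^{3/4}$ of that of $e_0\otimes1+\sum e_i\otimes(l_i+l_i^*)$. Here the $l_i$ are the creation operators of the full Fock space, $C$ is universal, and $\mathsf v$ and $\|e\|_\col$ refer to $(e_i)_{i\ge1}$.}
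\end{itemize}
Let $\Xi=\sum g\,a$ and $\Xi'=\sum g\,a'$, with the same Gaussian coefficients, which are white noise in $\nu$. The matrix entries of $a$ and $a'$ span a finite-dimensional space of square-integrable functions. So $\Xi$ and $\Xi'$ are finite Gaussian series with the parameters \eqref{a} and \eqref{v}.

The $l_i$ are isometries with orthogonal ranges. By \eqref{a}, the modulus of $\sum a\otimes l$ on the range of $P$ lies between $0.9$ and $1.1$, while $\|\sum a\otimes l^*\|\le0.1$. Thus the modulus of $\sum a\otimes(l+l^*)$ lies between $0.8$ and $1.2$. Similarly $\|\sum a'\otimes(l+l^*)\|\le C$.

Regard $\Xi$ as defined on the range of $P$, and apply the quoted theorem to
\[
\begin{pmatrix}1&\Xi^*\\ \Xi&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&\Xi'^*\\ \Xi'&0\end{pmatrix}.
\]
The error is small by \eqref{v}, since $\log\mathsf d\le CM$. The positive spectrum of the first matrix consists of the numbers $\frac12(1+\sqrt{1+4x})$ with $x$ in the spectrum of $\Xi^*\Xi$, and the same holds on Fock space. Hence there is a realization with $\|1-\Xi^*\Xi\|\le0.7$ and $\|\Xi'\|\le C$.

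We have $[H_0+\ell,\Xi^*\Xi]=\Xi^*\Xi'-\Xi'^*\Xi$. The power series in $1-\Xi^*\Xi$ then shows that $\|[H_0+\ell,(\Xi^*\Xi)^{-1/2}]\|\le C$. So the isometry $W_0=\Xi(\Xi^*\Xi)^{-1/2}$ satisfies $\|(H_1+\ell)W_0-W_0(H_0+\ell)\|\le C$. Extend it to a unitary $W$ on the same spins. This gives the first bound in \eqref{G}. The second holds because $\|\ell\|\le CM$, $\|H_1-H_0\|\le Cn$, and $W$ commutes with all but $Cn$ terms $k_x$.
\end{proof}

We come to the first of our two main results.

\begin{thm}\label{upper}
Let $X$ and $Y$ be mixing states of the body, and let $m$ and $b$ exceed a suitable constant. There are a process $U$ of duration $Cb$ and numbers $\Delta_Q$, with $|\Delta_Q|\le Cn$ and $\sum_Q\Delta_Q=S(X)-S(Y)$, such that for all meter states $Z,Z'$, with cell entropies $s_Q,s'_Q$,
\begin{equation}\label{main}
D\big(U(X,Z)U^*\,\big\|\,(Y,Z')\big)\le C\sum_Q\Big(1+\frac{(s'_Q-s_Q-\Delta_Q)^2}M\Big).
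\end{equation}
If the interactions of $X$ and $Y$ are translation invariant, all $\Delta_Q$ are equal.
\end{thm}

\begin{proof}
{\it STEP 1:} Divide each cell into $16^d$ blocks. In $16^d$ stages we switch off the interaction of $X$, and in as many more we switch on that of $Y$. Each stage treats one block of every cell, in the same position. Let $X=\rho_0,\rho_1,\dots,Y$ be the states of the successive interactions and let $H_i=-\log\rho_i$.

Fix a stage $i$. Translate the cells by a common vector so that each translate $\hat Q$ contains the $5R$-neighbourhood of the active block of $Q$. Let $K_Q^-$ and $K_Q^+$ be the sums of the terms with $x\in\hat Q$ before and after the stage. Let $z_Q$ be the change of $\log\Tr e^{-K}$ when only the block of $Q$ is switched, and let $W_Q$ be the unitary of Lemma \ref{gate} for this switch. Terms with $x\notin\hat Q$ commute with $W_Q$, so
\begin{equation}\label{step}
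W_Q^*(K_Q^++z_Q+\ell_Q)W_Q=K_Q^-+\ell_Q+G_Q .
\end{equation}
The $W_Q$ act on disjoint sets of spins, and \eqref{step} remains true with their product in place of $W_Q$. This product is the $i$-th stage of $U$.

To carry it out, move the spins on which $W_Q$ acts into the apparatus at one site of the active block, apply $W_Q$ there, and move them back. The transport can be done for all $Q$ at once, one coordinate direction at a time, first for the body within $\hat Q$ and then for the meter within $Q$. It takes $Cb$ layers of unitaries on disjoint bonds. Each layer takes time at most $\pi$, and the apparatus is restored exactly.

By Remark 2, the mixed derivatives of $\log\Tr e^{-K}$ in the couplings of different active blocks decay exponentially. So $\sum z_Q$ differs from the total change of $\log\Tr e^{-K}$ by $O(N)$. We remove this difference by adding the same bounded number to each $z_Q$ and $G_Q$. Then the numbers
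\[
\Delta_{i,Q}=\rho_{i-1}(K_Q^-)-\rho_i(K_Q^+)-z_Q
\]
are $O(n)$, and their sum over $Q$ is $S(\rho_{i-1})-S(\rho_i)$. Put $\Delta_Q=\sum_i\Delta_{i,Q}$. In the translation invariant case this does not depend on $Q$.

\medskip
{\it STEP 2:} Let $\Omega_i$ be the actual state of body and meter after stage $i$. Let $y_{i,Q}=s_Q+\sum_{i'\le i}\Delta_{i',Q}$ be the predicted position of the pointer. We follow three quantities:
\[
\cB_i=\Omega_i\Big(H_i+\sum_Q\ell_Q\Big)-S(\Omega_i),\qquad
\cV_i=\frac1M\sum_Q\Omega_i\big((\ell_Q-y_{i,Q})^2\big),\qquad
D_i=D(\Omega_i^{\rm body}\|\rho_i).
\]
We claim that all are at most $CN$. For $i=0$ this follows from \eqref{m1} and $D_0=0$.

For large $m$ all $y_{i,Q}$ lie in $[0.31M,0.68M]$, so $1-P_Q\le C(\ell_Q-y_{i-1,Q})^2/M^2$. Thus \eqref{G} gives
\begin{equation}\label{GG}
G_Q\le C+C(\ell_Q-y_{i-1,Q})^2/M,\qquad G_Q^2\le C+C(\ell_Q-y_{i-1,Q})^2 .
\end{equation}
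Summing \eqref{step} over $Q$ and using $S(\Omega_i)=S(\Omega_{i-1})$, we get
\begin{equation}\label{r1}
\cB_i\le\cB_{i-1}+C(N+\cV_{i-1}).
\end{equation}
Let $\pi_Q$ be the state proportional to $\exp(-\ell_Q-|\ell_Q-y_{i,Q}|/\sqrt M)$. By monotonicity of relative entropy and \eqref{m3},
\begin{equation}\label{r2}
D_i\le D\Big(\Omega_i\,\Big\|\,\rho_i\otimes\bigotimes_Q\pi_Q\Big)\le\cB_i+CN+\sqrt{N\cV_i}.
\end{equation}
Finally, write
\[
\ell_Q-y_{i,Q}=\big[K_Q^++z_Q+\ell_Q-y_{i-1,Q}-\rho_{i-1}(K_Q^-)\big]-\big[K_Q^+-\rho_i(K_Q^+)\big].
\]
By \eqref{step}, the first bracket has the same distribution in $\Omega_i$ as
\[
(\ell_Q-y_{i-1,Q})+(K_Q^--\rho_{i-1}(K_Q^-))+G_Q
\]
has in $\Omega_{i-1}$. Proposition \ref{fluct}(2), applied to $\rho_{i-1}$ and to $\rho_i$, together with \eqref{GG}, now yields
\begin{equation}\label{r3}
\cV_i\le C(N+\cV_{i-1}+D_{i-1}+D_i).
\end{equation}
Assume the claim for $i-1$. Then \eqref{r1} gives $\cB_i\le CN$, and \eqref{r2} and \eqref{r3} give $\cV_i\le CN+C\sqrt{N\cV_i}$. Hence $\cV_i$ and $D_i$ are at most $CN$. The number of stages depends only on $d$, so the claim is proved.

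\medskip
{\it STEP 3:} After the last stage, $H_i=-\log Y$ and $y_{i,Q}=s_Q+\Delta_Q$. By \eqref{m2} for $Z'$, the left side of \eqref{main} is at most
\[
\cB_i+CN+\frac CM\sum_Q\Omega_i\big((\ell_Q-s'_Q)^2\big)\le\cB_i+CN+C\cV_i+\frac CM\sum_Q(s'_Q-y_{i,Q})^2 .\qedhere
\]
\end{proof}

Given $t$, we take the largest $b\le L$ for which this process has duration at most $t$. Then $N\le CN_t$. We can now recover the conclusion of \cite[Theorem 1]{LY14}, with an error term, and without assuming comparability.

\begin{cor}\label{reading}
Let $m$, $t$ and $L$ be large enough, and let all states of the body be mixing.
\begin{itemize}
\item[(1)] With $S_*(X)=S(X)-S(X_1)+S(Z_0)$,
\[
S_*(X)-CN_t\le S_-(X)\le S_*(X)\le S_+(X)\le S_*(X)+CN_t .
\]
\item[(2)] Suppose that $b=L$, or that the interactions are translation invariant. Let $Z,Z'$ be uniform meter states with $p,p'\in[0.2,0.3]$. Then
\[
S(Y,Z')\ge S(X,Z)+CN_t\ \Longrightarrow\ (X,Z)\prec_t(Y,Z')\ \Longrightarrow\ S(Y,Z')\ge S(X,Z).
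\]
\end{itemize}
\end{cor}

\begin{proof}
Let $C_1$ be the constant in \eqref{main}. Suppose $s'_Q-s_Q-\Delta_Q=g$ for all $Q$, so that the entropy gained is $Ng$. If $2C_1\le g\le M/(2C_1)$, then \eqref{main} implies \eqref{prec}.

PART (1). Take $g=2C_1$. For $S_+$ pass from $X$ to $X_1$ with the initial meter state $Z_0$. For $S_-$ pass from $X_1$ to $X$ with the final meter state $Z_0$. The other meter state exists for large $m$, because $|\Delta_Q|\le Cn$. The inner inequalities hold because $\prec_t$ does not decrease entropy.

PART (2). Here $g$ is the same in all cells, and only the case $g>M/(2C_1)$ remains. Let $Z''$ be the uniform meter state corresponding to $g=0$. The final state $\Omega$ satisfies $D(\Omega\|(Y,Z''))\le CN$. By Proposition \ref{fluct}(1), $\Omega(H_Y)-Y(H_Y)\le CN\sqrt n$. By the variational principle and Hoeffding's inequality, $\Omega$ has on average at most $CN\sqrt M$ more excitations than $Z''$, while $Z'$ has at least $cNM$ more. So the bracket in \eqref{prod} for the target $(Y,Z')$ is negative.
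\end{proof}

\noindent{\bf Remarks.}

4. For a body of diameter comparable to $L$ in dimension $d\ge2$, the error in Corollary \ref{reading} is $o(L^{d-1})$ as soon as $t\gg L^{1/d}$. Surface entropy is therefore measured long before a signal can cross the body. For $t$ of order $L$ the error is bounded, however large the body is.

5. If $m\ge n$, the meter acts as a heat bath, and we may take $Z'=Z$ in \eqref{main}. For equilibrium states at the temperature of the bath, the left side is the dissipated work divided by the temperature. Thus isothermal changes, too, are possible with dissipation $O(t^{-d})$ per site.

\section{The Irreversibility Imposed by Causality}

Our second main result shows that the order $N_t$ cannot be improved. By Remark 3 it applies to a body together with a meter of fixed $m$. The proof uses nothing about $U$ except the Lieb--Robinson bound.

\begin{thm}\label{lower}
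Let $X$ and $Y$ be mixing, and let $|\cC(X)-\cC(Y)|=\gamma|\Lambda|$. For all $t\ge1$,
\begin{equation}
\Sigma_t(X,Y)\ge N_t\big(c\,\gamma^4-Ce^{-c\min(t,L)}\big).
\end{equation}
\end{thm}

\begin{proof}
{\it STEP 1:} Let $k,k'$ be the interactions of $X,Y$. Fix a process $U$, and put $\Omega=UXU^*$ and $D=D(\Omega\|Y)$. In this proof $R$ is the largest power of two not exceeding $\min(t,L)$, $n=R^d$, and $\Lambda$ is divided into $N$ cubes of side $R$. Put $\eps=D/N+e^{-cR}$. We must show that $\gamma\le C\eps^{1/4}$. Since $\gamma\le C$, we may assume $\eps\le1$.

Let $e_x$ be $U^*k'_xU-k_x$ minus its expectation in $X$, and let $E=\sum e_x$. For every state $\omega$,
\begin{equation}\label{test}
0\le D(U\omega U^*\|Y)=D(\omega\|X)+D+\omega(E).
\end{equation}
We shall deduce that $E$ fluctuates very little in $X$. Otherwise one could bias its local fluctuations downwards, at a small cost in $D(\omega\|X)$, and violate \eqref{test}.

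By the Lieb--Robinson bound and \eqref{cluster}, the covariance of $e_x$ and $e_y$ in $X$ is $O(e^{-c|x-y|})$ for $|x-y|\ge CR$. The same holds for $k'_x$ and $k'_y$ in $\Omega$. Moreover, $e_x$ differs negligibly from a centred self-adjoint operator $\hat e_x$ supported in $B(x,CR)$.

Let $E_i$ be the sum of the $\hat e_x$ over the $i$-th cube. Let $E_i^+$ and $K_i^+$ be the sums of $\hat e_x$ and of $k_x-X(k_x)$ over the $C_2R$-neighbourhood of that cube, where $C_2$ is large. Then
\begin{equation}\label{varE}
\Var_X(E)=\sum_i\re X(E_iE_i^+)+O(Ne^{-cR}).
\end{equation}
Define $w_i$ by $nw_i=X(E_i^2)+X((E_i^+)^2)+X((K_i^+)^2)$. Proposition \ref{fluct}(2), for the pairs $(\Omega,Y)$ and $(X,X)$, gives $\sum w_i\le CN$.

\medskip
{\it STEP 2:} Put $a_i=E_i/n$, so that $\|a_i\|\le C$ and $X(a_i^2)\le w_i/n$. For $0<\theta\le1$ let
\[
A_{i,\pm}=(\cos\theta a_i\pm\sin\theta a_i)/\sqrt2,\qquad
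\Psi_i(\omega)=A_{i,-}\,\omega\,A_{i,-}+T_{i*}(A_{i,+}\,\omega\,A_{i,+}).
\]
Here $T_i$ belongs to $X$ and to a ball of radius $CR$ containing the support of $a_i$. The channel $\Psi_i$ measures $E_i$ weakly and resamples the neighbourhood if the outcome is high.

We have $\sqrt2A_{i,\pm}=1\pm\theta a_i+\theta^2r_\pm(a_i)$ with $|r_\pm(a_i)|\le C|a_i|$. Let $F$ be $E_i^+$ or $K_i^+$. Then $X(F)=0$, $X(F^2)\le nw_i$ and $\|F\|\le Cn$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{expand}
X(A_{i,\pm}FA_{i,\pm})=\pm\theta\re X(a_iF)+O(\theta^2w_i).
\end{equation}

For any state $\omega$, let $p_\pm$ be the probabilities of the two outcomes and $\omega_\pm$ the resulting states. Convexity and monotonicity of relative entropy give
\[
D(\Psi_i\omega\|X)\le D(\omega\|X)+\omega\Big(\sum_\pm A_{i,\pm}K_i^+A_{i,\pm}-K_i^+\Big)+S(\omega)-\sum_\pm p_\pm S(\omega_\pm).
\]
The entropy difference is the mutual information between the sign and the system in the decomposition $\omega=\sum_\pm\omega^{1/2}A_{i,\pm}^2\omega^{1/2}$. That joint state can be prepared from the sign and a spectral value of $a_i$, by a channel acting on the latter alone. Since $A_{i,\pm}^2=(1\pm\sin2\theta a_i)/2$, the difference is at most $\omega(\sin^22\theta a_i)\le4\theta^2\omega(a_i^2)$. Consequently, if $\omega$ differs negligibly from $X$ on the support of these operators, \eqref{expand} gives
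\begin{equation}\label{cost}
D(\Psi_i\omega\|X)\le D(\omega\|X)+C\theta^2w_i+Ce^{-cR}.
\end{equation}

\medskip
{\it STEP 3:} Take a separated subfamily of the cubes, and let $\omega$ be obtained by applying its channels $\Psi_i$ to $X$ in turn. By (M2), the dual of $\Psi_j$ changes an observable at distance $r\ge CR$ by $O(e^{-cr})$, and these errors are summable over $j$. So \eqref{cost} applies at each step, and
\[
D(\omega\|X)\le C\theta^2N+CNe^{-cR}.
\]

For the same reason $\omega(\hat e_x)$ differs negligibly from $(\Psi_iX)(\hat e_x)$, where $i$ is the cube of the subfamily nearest to $x$. Here we use \eqref{kraus} to localize the image of $\hat e_x$ under the dual of $\Psi_i$. By (M3), the resampled branch contributes negligibly, which leaves $X(A_{i,-}\hat e_xA_{i,-})$. By \eqref{cluster}, this is negligible unless $\hat e_x$ is a term of $E_i^+$. Hence, by \eqref{expand},
\[
\omega(E)\le-\frac\theta n\sum_i\re X(E_iE_i^+)+C\theta^2N+CNe^{-cR},
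\]
the sum being over the subfamily. Insert both estimates in \eqref{test}, choose $\theta=\sqrt\eps$, and add over the subfamilies. By \eqref{varE},
\[
\Var_X(E)\le C|\Lambda|\sqrt\eps .
\]
Since $U^*K'U=K+E+\text{const}$ and $\cC(X)\le C|\Lambda|$, it follows that
\begin{equation}\label{one}
|\Var_\Omega(K')-\cC(X)|\le C|\Lambda|\eps^{1/4}.
\end{equation}

\medskip
{\it STEP 4:} In both $\Omega$ and $Y$, the variance of $K'$ is, up to $O(Ne^{-cR})$, a sum of covariances between cubes at distance at most $C_2R$. By polarization it is $n$ times a combination, with bounded coefficients, of variances of operators $F_j$ as in Proposition \ref{fluct} for $\rho=Y$. The sets involved are cubes and unions of two nearby cubes, and they form an $R$-family with $O(N)$ members. Splitting $F_j^2$ at $|F_j|=\xi$ and using all three parts of the proposition, we obtain
\[
\sum_j|\Var_\Omega(F_j)-\Var_Y(F_j)|\le CN\big(\xi^2\sqrt\eps+\xi^{-2}+\eps\big).
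\]
With $\xi=\eps^{-1/8}$ this gives $|\Var_\Omega(K')-\cC(Y)|\le C|\Lambda|\eps^{1/4}$. Comparison with \eqref{one} completes the proof.
\end{proof}

Taking $s'_Q=s_Q+\Delta_Q$ in Theorem \ref{upper} now gives \eqref{law}. In the following case the meter ends where it began.

\begin{cor}
Fix a sufficiently large $m$. Let $X$ and $Y$ be mixing states of translation invariant interactions, with $S(X)=S(Y)$ and $|\cC(X)-\cC(Y)|\ge\gamma|\Lambda|>0$. Then, for $t_0(\gamma)\le t\le L$,
\[
\frac{c\,\gamma^4}{t^d}\le\frac1{|\Lambda|}\,\Sigma_t\big((X,Z_0),(Y,Z_0)\big)\le\frac C{t^d}.
\]
\end{cor}

\section{High Temperature and Weak Coupling}

It remains to exhibit mixing states. We use a detailed balance generator of the kind introduced in \cite{CKG,DLL}, and the oscillation estimate of \cite{MZ}, which was extended to such generators in \cite{RFA}. We need a version confined to a ball, so we give the argument.

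\begin{prop}\label{weak}
There is $\delta>0$, depending only on $d,q,r_0,J$, with the following property. If $k_x=h_x+w_x$, where $h_x$ acts on the site $x$, $\|h_x\|\le J$ and $\|w_x\|\le\delta$, then the state of $k$ is mixing, with constants depending only on $d,q,r_0,J$.
\end{prop}

\begin{proof}
Factors $\lambda_x\le2$ at most double $J$ and $\delta$, so it suffices to prove (M0)--(M3) for the state $\rho$ of $k$.

{\it STEP 1:} Let $\pi_y$ be the one-site state proportional to $e^{-h_y}$, and put $\mathcal E_y(a)=\Tr_y(\pi_ya)$. Take an orthonormal basis $(e_\alpha)$ of self-adjoint matrices at $y$, and define
\[
u_\alpha=\pi_y^{1/4}e_\alpha\pi_y^{1/4},\qquad l_\alpha=\rho^{1/4}u_\alpha\rho^{-1/4},\qquad
g=\sum_\alpha\int\frac{\rho^{is}\,u_\alpha\rho^{1/2}u_\alpha\rho^{-1/2}\,\rho^{-is}}{\cosh2\pi s}\,ds .
\]
The Fourier transform of $1/\cosh2\pi s$ is $1/(2\cosh(\nu/4))$. In an eigenbasis of $\rho$ this gives
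\[
g+g^*=\sum l_\alpha^*l_\alpha,\qquad g\rho^{1/2}=\rho^{1/2}g^*,\qquad l_\alpha\rho^{1/2}=\rho^{1/2}l_\alpha^* .
\]
Therefore
\begin{equation}\label{gen}
\mathcal G_y(a)=\sum l_\alpha^*al_\alpha-g^*a-ag=\tfrac12\sum\big(l_\alpha^*[a,l_\alpha]+[l_\alpha^*,a]l_\alpha\big)+\tfrac12[g-g^*,a]
\end{equation}
is a Lindblad generator satisfying (M0). For $w=0$ we have $l_\alpha=\pi_y^{1/2}e_\alpha$, $g=\frac12$ and $\mathcal G_y=\mathcal E_y-1$.

Expand the imaginary time evolutions of $u_\alpha$ in powers of $w$. The $j$-th term is supported in $B(y,2r_0j)$ and has norm at most $C(C\delta)^j$. The real time evolution obeys the Lieb--Robinson bound with any prescribed spatial decay rate and with growth $e^{C\delta|s|}$. So, for small $\delta$, the deviations of $l_\alpha$ and $g$ from their values at $w=0$ are sums over $r\ge0$ of operators supported in $B(y,r)$ of norm at most $C\delta e^{-5r}$. By the commutator form in \eqref{gen},
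\begin{equation}\label{pert}
\mathcal G_y=\mathcal E_y-1+\sum_{r\ge0}\mathcal P_{y,r},\qquad\|\mathcal P_{y,r}\|\le C\delta e^{-5r},
\end{equation}
where $\mathcal P_{y,r}$ acts in $B(y,r)$ and annihilates operators supported outside this ball.

\medskip
{\it STEP 2:} For $A\subset\Lambda$ and $\|a\|\le1$, let $a_s=\exp(s\sum_{y\in A}\mathcal G_y)a$ and $o_z(s)=\|(1-\mathcal E_z)a_s\|$. We have $\|\mathcal P_{y,r}a'\|\le\|\mathcal P_{y,r}\|\sum_{z\in B(y,r)}\|(1-\mathcal E_z)a'\|$ for every $a'$. Commute $1-\mathcal E_z$ through $\sum_{y\in A\setminus z}\mathcal G_y$, which generates contractions. For the upper derivative this gives
\[
o_z'\le-1_A(z)\,o_z+C\delta\sum_{z'}e^{-2|z-z'|}o_{z'} .
\]
Choose $\delta$ so that $C\delta\sum_ze^{-|z|}\le\frac12$. Comparison with supersolutions yields
\[
o_z(s)\le2e^{-s/2}+2e^{2s-\dist(z,A^c)},\qquad o_z(s)\le2e^{s/2-\dist(z,\operatorname{supp}a)}.
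\]

Let $R'\in\{R,3R/2\}$. Take $A=B(x,R'+R/4)$ and $s=R/32$, and put $T(a)=a_s$. By the first bound, the sum of $o_z$ over $B(x,R'+R/8)$ is negligible. So, for every $a$, $T(a)$ differs negligibly from an operator supported outside $B(x,R')$. If $a$ is supported in $B(x,R')$, the second bound controls the remaining $z$. Then $T(a)$ is close to a scalar, and hence to $\rho(a)$. Finally, \eqref{pert} shows that $\|T(a)-a\|\le CR^{d+1}e^{-(r-R'-R/4)}$ for $a$ supported outside $B(x,r)$.

With $R'=R$, the argument for \eqref{cluster} shows that correlations between $B(x,R)$ and the complement of $B(x,3R/2)$ are negligible. Now use the map $T$ with $R'=3R/2$. It satisfies (M0), (M1) and (M2). For $\Theta$ as in (M3), with dual $\Theta^*$, we have up to negligible errors
\[
\rho(\Theta^*T(a))\approx\rho(\Theta^*(1)\,T(a))\approx\rho(\Theta^*(1))\,\rho(a),
\]
which is (M3).
\end{proof}

\section{Conclusions}

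For mixing states of quantum lattice systems, the entropy meter of Lieb and Yngvason can be built from free spins and local unitary dynamics. Scaling, homogeneity and equilibrium of the body play no part. The two readings agree with the von Neumann entropy to within a bounded amount per causal volume, so the entropy they define is additive to that accuracy and, for $d\ge2$, includes the surface terms. Given the time for signals to cross the body, states of body and meter are comparable as soon as their entropies differ by a constant.

Equality of entropies does not, however, give reversibility in finite time. Unless the specific heats agree as well, the best process produces entropy of order $t^{-d}$ per site. We have not determined the sharp dependence of the coefficient on $\gamma$, nor the rate when the specific heats coincide. States at phase transitions and bodies with long-range forces, gravitating bodies among them, lie outside our hypotheses.

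\begin{thebibliography}{99}\small
\bibitem{LY99} E.H. Lieb, J. Yngvason, The physics and mathematics of the second law of thermodynamics, Phys. Rep. 310 (1999) 1.
\bibitem{LY13} E.H. Lieb, J. Yngvason, The entropy concept for non-equilibrium states, Proc. R. Soc. A 469 (2013) 20130408.
\bibitem{LY14} E.H. Lieb, J. Yngvason, Entropy meters and the entropy of non-extensive systems, Proc. R. Soc. A 470 (2014) 20140192; arXiv:1403.0902.
\bibitem{WKFR} M. Weilenmann, L. Kr\"amer, P. Faist, R. Renner, Axiomatic relation between thermodynamic and information-theoretic entropies, Phys. Rev. Lett. 117 (2016) 260601.
\bibitem{FSKNB} P. Faist, T. Sagawa, K. Kato, H. Nagaoka, F.G.S.L. Brand\~ao, Macroscopic thermodynamic reversibility in quantum many-body systems, Phys. Rev. Lett. 123 (2019) 250601.
\bibitem{CYHS} Y. Chiba, Y. Yoneta, R. Hamazaki, A. Shimizu, Second law of thermodynamics in closed quantum many-body systems, arXiv:2602.06657.
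\bibitem{HU} A. Hokkyo, M. Ueda, Work extraction from quantum many-body systems across a thermodynamic hierarchy, arXiv:2608.31001.
\bibitem{BMC} A.B. Boyd, D. Mandal, J.P. Crutchfield, Above and beyond the Landauer bound: thermodynamics of modularity, arXiv:1708.03030.
\bibitem{SB} P. Salamon, R.S. Berry, Thermodynamic length and dissipated availability, Phys. Rev. Lett. 51 (1983) 1127.
\bibitem{RAP} A. Rolandi, P. Abiuso, M. Perarnau-Llobet, Collective advantages in finite-time thermodynamics, Phys. Rev. Lett. 131 (2023) 210401.
\bibitem{CTK} C.T. Chubb, M. Tomamichel, K. Korzekwa, Beyond the thermodynamic limit: finite-size corrections to state interconversion rates, Quantum 2 (2018) 108.
\bibitem{HP} N. Harvey, Y. Peres, An invariant of finitary codes with finite expected square root coding length, Ergodic Theory Dynam. Systems 31 (2011) 77.
\bibitem{FDOR} P. Faist, F. Dupuis, J. Oppenheim, R. Renner, The minimal work cost of information processing, Nat. Commun. 6 (2015) 7669.
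\bibitem{FBB} P. Faist, M. Berta, F.G.S.L. Brand\~ao, Thermodynamic implementations of quantum processes, Commun. Math. Phys. 384 (2021) 1709.
\bibitem{F26} P. Faist, Universal thermodynamic implementation of a process with a variable work cost, arXiv:2601.20155.
\bibitem{DS} R.L. Dobrushin, S.B. Shlosman, Completely analytical interactions: constructive description, J. Stat. Phys. 46 (1987) 983.
\bibitem{CR} C.-F. Chen, C. Rouz\'e, Quantum Gibbs states are locally Markovian, arXiv:2504.02208.
\bibitem{LR} E.H. Lieb, D.W. Robinson, The finite group velocity of quantum spin systems, Commun. Math. Phys. 28 (1972) 251.
\bibitem{NSY} B. Nachtergaele, R. Sims, A. Young, Quasi-locality bounds for quantum lattice systems I, J. Math. Phys. 60 (2019) 061101.
\bibitem{Ha} M.B. Hastings, Quantum belief propagation, Phys. Rev. B 76 (2007) 201102.
\bibitem{JRSWW} M. Junge, R. Renner, D. Sutter, M.M. Wilde, A. Winter, Universal recovery maps and approximate sufficiency of quantum relative entropy, Ann. Henri Poincar\'e 19 (2018) 2955; arXiv:1509.07127.
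\bibitem{Sz} W. Szpankowski, A one-to-one code and its anti-redundancy, IEEE Trans. Inf. Theory 54 (2008) 4762.
\bibitem{HT} U. Haagerup, S. Thorbj{\o}rnsen, Random matrices and K-theory for exact $C^*$-algebras, Doc. Math. 4 (1999) 341.
\bibitem{BBH} A.S. Bandeira, M.T. Boedihardjo, R. van Handel, Matrix concentration inequalities and free probability, Invent. Math. 234 (2023) 419; arXiv:2108.06312.
\bibitem{CKG} C.-F. Chen, M.J. Kastoryano, A. Gily\'en, An efficient and exact noncommutative quantum Gibbs sampler, arXiv:2311.09207.
\bibitem{DLL} Z. Ding, B. Li, L. Lin, Efficient quantum Gibbs samplers with Kubo--Martin--Schwinger detailed balance condition, arXiv:2404.05998.
\bibitem{MZ} A.W. Majewski, B. Zegarlinski, Quantum stochastic dynamics I: spin systems on a lattice, Math. Phys. Electron. J. 1 (1995).
\bibitem{RFA} C. Rouz\'e, D. Stilck Fran\c{c}a, \'A.M. Alhambra, Optimal quantum algorithm for Gibbs state preparation, arXiv:2411.04885.
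\end{thebibliography}

\end{document}
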